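\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Symmetry alteration of the ensemble return distribution at constant correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The returns of an ensemble of stocks are skewed to the left when the market falls and to the right when it rises. We prove that unequal volatilities alone force this effect in a market with one fixed correlation coefficient $\rho$. For Gaussian returns and any number $n\ge3$ of stocks, the mean minus the median is positively correlated with the mean for every choice of unequal volatilities if and only if $\rho\le1/2$, where $0\le\rho<1$. For log-concave noise we find the largest market move up to which the expected asymmetry always has the sign of the move. For large ensembles with log-symmetric volatilities we derive the sigmoid pattern for moves of every size. We also show why single-index surrogate data miss the effect, even when the returns have exactly the single-index covariance matrix.
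\end{abstract}
\maketitle

Over the past twenty-five years the returns of many stocks on one trading day have been studied as a statistical ensemble \cite{LM00,Variety}. Lillo and Mantegna \cite{LM00} found that the mean minus the median of this ensemble has the sign of the mean and traces a sigmoid when plotted against it. Surrogate data from a fitted single-index model did not show this pattern, and they suggested that correlations may change in extreme days. Cizeau, Potters and Bouchaud \cite{CPB} detected the same asymmetry in the residuals of the model and concluded that the skewness of the residuals must depend on the market return. They and Ref.~\cite{LMBP} proposed large moves of single sectors as a possible cause. The effect has also been observed at intraday horizons \cite{LBM,AB}. These studies rest on data and on simulations of particular fitted models, and we know of no theorem that says when the effect must occur. In this letter we address one question: does the asymmetry require any change of the correlations?

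We prove that it does not. When all pairs of stocks have the same correlation, \emph{any} dispersion of the volatilities produces the asymmetry, within limits that we determine exactly. This is our main result, (I) below, and it holds for every ensemble size. Two further results concern large ensembles: (II) allows unequal correlations and power-law noise, and (III) gives the shape of the curve for arbitrarily large crashes and rallies. The closest earlier mechanism we know is due to Bryan and Cecchetti \cite{BC}, who explained the correlation between the mean and the third-moment skewness of price changes as a small-sample bias. The effect derived here concerns the median and survives when $n\to\infty$.

The market we consider is the constant-correlation model \cite{EG,Bollerslev,EK}. On a given day the returns of the $n$ stocks are
\begin{equation}
R_i=\sigma_i\,(m+Z_i),\qquad i=1,\dots,n. \label{model}
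\end{equation}
Here $\sigma_i>0$ is the volatility of stock $i$ on that day, and $m$ is the market move in units of the idiosyncratic noise of the same day. The $Z_i$ are independent of each other and of $m$, with a common even, positive and continuous density $f$. If the $Z_i$ are standard Gaussian and $m$ is Gaussian with mean zero and variance $\tau^2$, every pair of stocks has correlation $\rho=\tau^2/(1+\tau^2)$, whatever the volatilities.

The variable of interest is the asymmetry of Ref.~\cite{LM00},
\begin{equation}
A=\mu-q,
\end{equation}
where $\mu$ is the mean and $q$ the median of the $n$ returns. For even $n$, $q$ is the average of the two central returns. Angular brackets denote expectations. We write $F$ for the distribution function of the noise, $\bar F=1-F$, and
\begin{equation}
\ell(z)=\frac{\bar F(z)}{f(z)},\qquad m_c=\ell(0)=\frac1{2f(0)} .
\end{equation}
If $\ln f$ is concave, the Mills ratio $\ell(z)=\int_0^\infty[f(z+y)/f(z)]\,dy$ is nonincreasing. For Gaussian noise it is strictly decreasing and $m_c=\sqrt{\pi/2}$.

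\medskip
\noindent(I) \emph{Let $n\ge3$ and let $\sigma_1,\dots,\sigma_n$ be any positive numbers, not all equal.}

(a) \emph{If $f$ is log-concave, $\langle A|m\rangle$ is nonzero and has the sign of $m$ whenever $0<|m|\le m_c$. For every $|m|>m_c$ there are an $n$ and volatilities for which the sign is reversed.}

(b) \emph{In the Gaussian case, ${\rm Cov}(\mu,A)>0$ whenever $0\le\rho\le1/2$. For every $n\ge3$ and every $1/2<\rho<1$ there are volatilities for which ${\rm Cov}(\mu,A)<0$.}
\medskip

The inequalities hold for each set of volatilities, so they survive averaging over random volatilities. In (a) these may depend on each other and on $m$ in any way, provided the noise is independent of both and the expectations exist. In (b) they may have any joint law with finite variances, independent of $m$ and of the noise. This allows fat-tailed returns and volatility clustering. For orientation, Ref.~\cite{CB12} reports an average correlation of large US stocks of about $0.1$ in the mid-nineties and about $0.5$ in 2008. At $\rho=0.1$ the range $|m|\le m_c$ extends to about $3.8$ standard deviations of $m$.

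The idea of the proof is simple. When $m$ increases, each return moves at speed $\sigma_i$. The mean moves at the average speed $\bar\sigma=n^{-1}\sum_i\sigma_i$, while the median moves at the speed $\sigma_J$ of the stock $J$ that occupies it. We must therefore show that $J$ tends to be a stock of low volatility. For even $n$ we let $J$ be either central stock with probability $1/2$.

Fix a level $s$ with $\min_i\sigma_i\le s<\max_i\sigma_i$. Let $L$ be the set of stocks with $\sigma_i\le s$, let $H$ be the set of the others, and put $\lambda=|L|/n$. We shall prove that, for log-concave $f$, there is a bounded, continuously differentiable function $B$ with $B(0)=0$ and $B'>0$ such that
\begin{equation}
P(J\in L|m)-\lambda\ \ge\ \ell(m)B'(m)-B(m),\qquad m\ge0, \label{key}
\end{equation}
with strict inequality for Gaussian noise. Both parts of (I) will follow by integration.

We begin with odd $n=2r+1$ and work at fixed $m$. For a return level $x>0$ define
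\begin{equation}
z_i=x/\sigma_i-m,\qquad p_i=\bar F(z_i),\qquad f_i=f(z_i)/\sigma_i ,
\end{equation}
so that $p_i=P(R_i>x)$ and $f_i$ is the density of $R_i$ at $x$. Let $P_j(a)$ be the probability that exactly $a$ of the stocks other than $j$ exceed $x$. Define $P_{ij}(a)$, $P_{ijk}(a)$, \dots\ in the same way by leaving out more stocks. Counting the stocks above $x$ gives
\begin{equation}
rP_j(r)=\sum_{i\ne j}p_iP_{ij}(r-1), \label{count}
\end{equation}
and the same identity holds with further stocks left out. Finally, let $U_j=P(R_j\ge q>0)$, so that $\sum_jU_j=(r+1)P(q>0)$, and set
\begin{equation}
G(m)=P(J\in L,\ q>0)-\lambda P(q>0),\qquad
D(m)=\lambda P(q>0)-\frac1{r+1}\sum_{j\in L}U_j .
\end{equation}
Reversing the signs of all returns shows that
\begin{equation}
P(J\in L|m)-\lambda=G(m)+G(-m). \label{sym}
\end{equation}
Moreover $|D|\le P(q>0)$, so $D$ is bounded and vanishes as $m\to-\infty$.

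The first step consists of two identities,
\begin{align}
(r+1)(G+D)&=\sum_{j\in L}\sum_{i\in H}\int_0^\infty(f_jp_i-f_ip_j)\,P_{ij}(r-1)\,dx, \label{id1}\\
(r+1)D'&=\sum_{j\in L}\sum_{i\in H}(\sigma_i-\sigma_j)\int_0^\infty f_if_j\,P_{ij}(r)\,dx. \label{id2}
\end{align}
To obtain Eq.~(\ref{id1}), note that $P(J=j,\ q>0)=\int_0^\infty f_jP_j(r)\,dx$. The event $R_j\ge q$ occurs when $j$ is the median, or when another stock $i$ is the median and $j$ lies above it. Hence
\[
U_j=\int_0^\infty\Big[f_jP_j(r)+\sum_{i\ne j}f_ip_jP_{ij}(r-1)\Big]dx .
\]
With Eq.~(\ref{count}) these expressions give Eq.~(\ref{id1}) with $i$ running over all stocks other than $j$. The terms with $i\in L$ cancel by antisymmetry.

To obtain Eq.~(\ref{id2}), note that $R_j\ge q>0$ means that $R_j>0$, at most $r$ other returns exceed $R_j$, and at least $r$ other returns are positive. Therefore
\[
U_j=\int_{-m}^\infty f(z)\,C_j\,dz-P(R_j>0\ \text{and fewer than $r$ other returns are positive}),
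\]
where $C_j=\sum_{a\le r}P_j(a)$ is evaluated at $x=\sigma_j(m+z)$. The signs of the returns do not depend on the volatilities, so the last term and the value of $C_j$ at $z=-m$ are the same for all $j$. At fixed $z$ we have $dp_i/dm=(\sigma_i-\sigma_j)f_i$ and $\partial C_j/\partial p_i=-P_{ij}(r)$. These quantities are bounded and continuous, so we may differentiate under the integral:
\[
U_j'=h(m)-\sum_{i\ne j}(\sigma_i-\sigma_j)\int_0^\infty f_if_jP_{ij}(r)\,dx,
\]
with $h$ independent of $j$. In the derivative of $(r+1)D=\lambda\sum_jU_j-\sum_{j\in L}U_j$ the function $h$ cancels, and antisymmetry leaves only the pairs in Eq.~(\ref{id2}). In particular $D'$ is continuous and positive, and $D>0$.

The second step is the inequality
\begin{equation}
G(m)\ge\ell(m)D'(m)-D(m)\qquad\text{for all real }m. \label{half}
\end{equation}
For $x>0$, $i\in H$ and $j\in L$ we have $-m<z_i<z_j$. Since $\ell$ is nonincreasing,
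\begin{equation}
f_ip_j=\frac{\sigma_j}{\sigma_i}\,\frac{\ell(z_j)}{\ell(z_i)}\,f_jp_i\le\frac{\sigma_j}{\sigma_i}f_jp_i,
\qquad
\ell(m)\,\sigma_if_i\le\ell(-z_i)f(z_i)=1-p_i . \label{mills}
\end{equation}
We insert the first bound in Eq.~(\ref{id1}) and the second in Eq.~(\ref{id2}). The result is
\begin{equation}
(r+1)(G+D-\ell D')\ge\sum_{j\in L}\int_0^\infty f_j\sum_{i\ne j}w_{ij}\Delta_{ij}\,dx, \label{cheb}
\end{equation}
where $w_{ij}=1-\sigma_j/\sigma_i$ for $i\in H$, $w_{ij}=0$ for $i\in L$, and
\[
\Delta_{ij}=p_iP_{ij}(r-1)-(1-p_i)P_{ij}(r)=2p_iP_{ij}(r-1)-P_j(r).
\]
By Eq.~(\ref{count}), $\sum_{i\ne j}\Delta_{ij}=0$. Expanding $P_{ij}$ with respect to stock $k$, and $P_{kj}$ with respect to stock $i$, gives
\[
\Delta_{ij}-\Delta_{kj}=2(p_i-p_k)P_{ijk}(r-1).
\]
For $x>0$ the $p_i$ are ordered as the $\sigma_i$. At fixed $j$, both $\Delta_{ij}$ and $w_{ij}$ are thus nondecreasing in $\sigma_i$. Chebyshev's sum inequality gives $2r\sum_iw_{ij}\Delta_{ij}\ge(\sum_iw_{ij})(\sum_i\Delta_{ij})=0$, which proves Eq.~(\ref{half}). For Gaussian noise the first bound in Eq.~(\ref{mills}) is strict, and so is Eq.~(\ref{half}).

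The third step controls negative $m$. We show that
\begin{equation}
\eta(m)=D(m)\bar F(m)/F(m)\quad\text{is nondecreasing for }m\le0. \label{eta}
\end{equation}
For $m\le0$ and $x>0$ every $p_k$ is at most $1/2$. Among the $2r-2$ stocks other than $i,j,k$, counting those above and those below $x$ gives
\[
rP_{ijk}(r)=\sum_lp_lP_{ijkl}(r-1)\le\sum_l(1-p_l)P_{ijkl}(r-1)=(r-1)P_{ijk}(r-1).
\]
Consequently $\partial P_{ij}(r)/\partial p_k=P_{ijk}(r-1)-P_{ijk}(r)\ge P_{ijk}(r-1)/r$. At fixed $x$ we also have $\partial p_k/\partial m=p_k/\ell(z_k)\ge p_k/\ell(-m)=p_kf(m)/F(m)$. Together these give
\[
\frac{\partial P_{ij}(r)}{\partial m}\ge\frac{f(m)}{F(m)}\,\frac1r\sum_{k\ne i,j}p_kP_{ijk}(r-1)=\frac{f(m)}{F(m)}\,P_{ij}(r).
\]
Hence $P_{ij}(r)/F(m)$ is nondecreasing for $m\le0$. So is $f(z_j)=f(m-x/\sigma_j)$, because $f$ is unimodal. So is $f(z_i)/f(m)=f(m-x/\sigma_i)/f(m)$, because $f$ is log-concave. By Eq.~(\ref{id2}), $D'/(fF)$ is a positive combination of products of these three functions, and it is nondecreasing too. It follows that
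\[
D(m)\le\frac{D'(m)}{f(m)F(m)}\int_{-\infty}^mf(u)F(u)\,du=\frac{D'(m)F(m)}{2f(m)},
\]
which says that $(D/F^2)'\ge0$. Since $F\bar F$ increases for $m\le0$ and $\eta=(D/F^2)F\bar F$, Eq.~(\ref{eta}) follows.

We can now assemble Eq.~(\ref{key}). Substituting $D=\eta F/\bar F$ gives $\ell(u)D'(u)-D(u)=\eta(u)+\ell(-u)\eta'(u)$. For $m\ge0$ we use this at $u=-m$ and add Eq.~(\ref{half}) at $m$ and at $-m$. By Eq.~(\ref{sym}) the sum is Eq.~(\ref{key}) with
\[
B(m)=D(m)-\eta(-m).
\]
This function is bounded, it vanishes at $m=0$, and $B'(m)=D'(m)+\eta'(-m)>0$.

For even $n\ge4$, delete one stock chosen uniformly at random. The median of the remaining stocks is either central stock with probability $1/2$, so it has the law of $J$. The left side of Eq.~(\ref{key}) is therefore the average of the same quantity over the $n$ subensembles of size $n-1$. A subensemble contained in $L$ or in $H$ contributes zero, and at least one subensemble meets both sets. Averaging the corresponding functions $B$ proves Eq.~(\ref{key}) for even $n$.

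We turn to part (a). At fixed noise the median is a continuous, piecewise linear function of $m$. Its slope is the volatility of the median stock, or for even $n$ the average over the two central stocks. By symmetry $\langle A|m\rangle$ is odd in $m$. Thus, for $m>0$,
\begin{equation}
\langle A|m\rangle=\int_0^m\big[\bar\sigma-\langle\sigma_J|u\rangle\big]du
=\int_{\min\sigma_i}^{\max\sigma_i}ds\int_0^m\big[P(J\in L|u)-\lambda\big]du, \label{layer}
\end{equation}
where $L$ and $\lambda$ depend on $s$. By Eq.~(\ref{key}) the inner integral is at least
\[
\int_0^m(\ell B'-B)\,du=\int_0^mB'(u)\,\big[\ell(u)+u-m\big]\,du .
\]
From $f\le f(0)$ we get $\bar F(u)\ge1/2-uf(0)$ and hence $\ell(u)\ge\bar F(u)/f(0)\ge m_c-u$. For $m\le m_c$ the last bracket is therefore nonnegative, and it is positive near $u=m$. This proves $\langle A|m\rangle>0$.

For part (b) we use Siegel's formula \cite{Siegel} in the form proved in Ref.~\cite{RS}: the $a$th order statistic $R_{(a)}$ of a nondegenerate Gaussian vector satisfies ${\rm Cov}(R_k,R_{(a)})=\sum_i{\rm Cov}(R_k,R_i)P(R_i=R_{(a)})$. In our market ${\rm Cov}(\mu,R_i)=c(\sigma_i)$, where $c(s)=s(\tau^2\bar\sigma+s/n)$ is strictly increasing. Hence
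\begin{equation}
{\rm Cov}(\mu,A)=\sum_ic(\sigma_i)\Big[\frac1n-P(J=i)\Big]
=\int_{\min\sigma_i}^{\max\sigma_i}c'(s)\big[P(J\in L)-\lambda\big]ds. \label{cov}
\end{equation}
For $\tau=0$ the last bracket is positive by Eq.~(\ref{key}) at $m=0$. For $\tau>0$ the density $\varphi$ of $m$ satisfies $\int_u^\infty\varphi=\tau\ell(u/\tau)\varphi(u)$. We average the strict form of Eq.~(\ref{key}), whose left side is even in $m$, and find
\begin{equation}
P(J\in L)-\lambda>2\int_0^\infty B'(u)\,\varphi(u)\,\big[\ell(u)-\tau\ell(u/\tau)\big]\,du . \label{dom}
\end{equation}
The integrand is nonnegative when $\tau\le1$, that is, when $\rho\le1/2$. Thus ${\rm Cov}(\mu,A)>0$. Equation~(\ref{dom}) in fact says more: for $\rho\le1/2$ the volatility of the median stock is stochastically smaller than that of a stock chosen at random.

One example shows that neither threshold can be raised. Take $\sigma_1=\varepsilon$ and $\sigma_2=\dots=\sigma_n=1$, with $n=2r+1$. As $\varepsilon\to0$, stock 1 is the median when exactly $r$ of the other returns are positive, so
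\begin{equation}
P(J=1|m)\to\pi_n(m)=\binom{2r}{r}\big[F(m)\bar F(m)\big]^r .
\end{equation}
The function $n\pi_nf$ is the density of the median of $n$ independent noise terms. It is even and concentrates at zero as $n\to\infty$, so $n\int_0^m\pi_n\,du\to1/[2f(0)]$ for $m>0$. Letting first $\varepsilon\to0$ and then $n\to\infty$ in Eq.~(\ref{layer}) gives $n\langle A|m\rangle\to m_c-m$, which is negative for $m>m_c$.

In the Gaussian case, Eq.~(\ref{cov}) shows that ${\rm Cov}(\mu,A)$ has the sign of $P(J=1)-1/n$. At $\tau=1$ the variable $F(m)$ is uniform, and the beta integral gives $\langle\pi_n(m)\rangle=1/n$. Since $\pi_n$ decreases strictly with $|m|$, we have $\langle\pi_n(m)\rangle<1/n$ for every $\tau>1$. The covariance is then negative for small $\varepsilon$. For even $n$, $P(J=1)$ is $(n-1)/n$ times its value for $n-1$ stocks, and the conclusion is the same. This completes the proof of (I).

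\medskip
Next we consider large ensembles. Let the volatilities be independent copies of a variable $\sigma>0$ with finite mean, independent of the noise, and let the noise have a finite mean. At fixed $m$ the sample mean and median then converge almost surely to the mean and median of the law of one return. In (II) and (III), $\mu$, $q$ and $A$ denote these limits. Equal correlations are not essential here. It is enough that the exposure to the market grows with the volatility.

\medskip
\noindent(II) \emph{Let $R_i=b(\sigma_i)\,m+\sigma_iZ_i$, where $0\le b(s')-b(s)\le s'-s$ for $s<s'$ and the variable $b(\sigma)$ is not constant. Let $f^{-1/2}$ be convex. Then $A$ is nonzero and has the sign of $m$ whenever $0<|m|\le m_c$.}
\medskip

The condition on $f$ covers all log-concave densities and Student densities with more than one degree of freedom. The bound on the slope of $b$ only fixes the unit of $m$.

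For the proof we compare $f(y)$ with $f(0)(1+y/m_c)^{-2}$ on $y\ge0$. The two functions agree at zero and both have integral $1/2$. Convexity of $f^{-1/2}$ implies that $f$ lies first above and then below the other function. Using also $f\le f(0)$, we get
\begin{equation}
\frac{y}{2(m_c+y)}\le F(y)-\frac12\le\frac{y}{2m_c},\qquad y\ge0. \label{two}
\end{equation}
Let $0<m\le m_c$. Choose $s_*>0$ with $b(s_*)=\langle b(\sigma)\rangle$ and put $\delta=m[b(s_*)-b(\sigma)]$. Then $\langle\delta\rangle=0$ and $P(R_i<\mu)=\langle F(\delta/\sigma)\rangle$. If $\delta>0$, then $\delta\le m_c(s_*-\sigma)$, and the lower bound in Eq.~(\ref{two}) gives
\[
F(\delta/\sigma)-\frac12\ge\frac{\delta}{2(m_c\sigma+\delta)}\ge\frac{\delta}{2m_cs_*}.
\]
If $\delta<0$, then $\sigma>s_*$, and the upper bound gives $F(\delta/\sigma)-1/2\ge\delta/(2m_c\sigma)>\delta/(2m_cs_*)$. The second case has positive probability. Averaging yields $P(R_i<\mu)>1/2$, so $q<\mu$. Negative $m$ follows by symmetry, and (II) is proved.

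The largest crashes may exceed $m_c$, and by (I) some condition on the volatilities is then needed. We call $\sigma$ log-symmetric if $\ln\sigma$ is not constant and is symmetric about a point $\ln\sigma_0$ of its support. Lognormal volatilities are the main example. For the noise we require that $f(ay)/f(y)$ decrease strictly in $y>0$ for each $a>1$. This implies that $f$ decreases strictly on $y>0$, and it holds for Gaussian, Laplace and Student noise.

\medskip
\noindent(III) \emph{In the model of Eq.~(\ref{model}) with such noise and log-symmetric volatilities, let $\kappa=\langle\sigma\rangle/\sigma_0$. Then $\kappa>1$, $A$ is odd in $m$, and for every $m\ne0$}
\begin{equation}
1-\frac1\kappa<\frac A\mu<1-\frac1{\kappa^2}. \label{wedge}
\end{equation}
\emph{The ratio $A/\mu$ decreases strictly with $|m|$. It tends to the upper bound as $m\to0$ and to the lower bound as $|m|\to\infty$.}
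\medskip

The graph of $A$ against $\mu$ is thus a sigmoid, in the sense that it is odd and the slope of its chord from the origin falls steadily. For lognormal volatilities with ${\rm Var}(\ln\sigma)=\omega^2$ the slope falls from $1-e^{-\omega^2}$ to $1-e^{-\omega^2/2}$, for example from $0.22$ to $0.12$ at $\omega=0.5$. The result also contains a relation with no free parameter: the ratio of median to mean for very small moves is the square of the same ratio for very large moves. A daily factor multiplying all volatilities leaves Eq.~(\ref{wedge}) unchanged.

The proof uses a single-crossing argument of the kind applied by van Zwet to mean and median \cite{vZ} (see also Ref.~\cite{Karlin}). We set $\sigma_0=1$ and take $m>0$. The variable $T=1/\sigma$ has the same law as $\sigma$, so $\langle T\rangle=\kappa=\langle\sigma+1/\sigma\rangle/2>1$. The median solves $\langle F(qT-m)\rangle=1/2$, which makes $m\mapsto q$ an increasing bijection of $(0,\infty)$. With $\theta=m/q$ we have $A/\mu=1-1/(\kappa\theta)$, and the equation for the median reads
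\begin{equation}
0=\big\langle F\big(q(T-\theta)\big)\big\rangle-\frac12=q\int_0^\infty f(qy)\Psi(y)\,dy,\qquad
\Psi(y)=P(T>\theta+y)-P(T<\theta-y). \label{med}
\end{equation}
Note that $\int_0^\infty\Psi\,dy=\kappa-\theta$. For $y<\theta$, log-symmetry gives $P(T<\theta-y)=P(T>1/(\theta-y))$. Hence $\Psi(y)\le0$ when $y^2\le\theta^2-1$, and $\Psi(y)\ge0$ otherwise.

If $\theta\le1$, then $\Psi$ is nonnegative with positive integral, which contradicts Eq.~(\ref{med}). So $\theta>1$, and $\Psi$ changes sign from negative to positive at $y_0=\sqrt{\theta^2-1}$. It is strictly negative near $y=0$, because $1$ belongs to the support of $T$. As $f$ is strictly decreasing,
\[
0=\int_0^\infty f(qy)\Psi(y)\,dy<f(qy_0)(\kappa-\theta).
\]
Thus $1<\theta<\kappa$, which is Eq.~(\ref{wedge}). For $\tilde q>q$ the ratio $f(\tilde qy)/f(qy)$ is strictly decreasing, and the same argument gives
\[
\int_0^\infty f(\tilde qy)\Psi(y)\,dy<\frac{f(\tilde qy_0)}{f(qy_0)}\int_0^\infty f(qy)\Psi(y)\,dy=0 .
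\]
This means $\langle F(\tilde q(T-\theta))\rangle<1/2$, so the value of $\theta$ belonging to $\tilde q$ is smaller. The monotonicity of $A/\mu$ follows.

It remains to find the limits. Dividing the first equality in Eq.~(\ref{med}) by $q$ and letting $q\to0$ gives $\theta\to\kappa$, by dominated convergence. For any $\theta_1>1$ we have $\limsup_{q\to\infty}\langle F(q(T-\theta_1))\rangle\le P(T\ge\theta_1)<1/2$. Hence $\theta<\theta_1$ for large $q$, and $\theta\to1$. This proves (III).

\medskip
These results can be set against the single-index model
\begin{equation}
R_i=\alpha_i+\beta_iR_M+\epsilon_i, \label{sim}
\end{equation}
whose residuals have zero mean and are uncorrelated with each other and with the market return $R_M$. With fixed volatilities, Eq.~(\ref{model}) is itself such a model, with independent symmetric residuals. By (I), the single-index form is therefore no obstacle to an asymmetry of the returns. Two empirical facts still call for an explanation: surrogates built from the fitted parameters show little asymmetry \cite{LM00}, and the residuals themselves are skewed \cite{CPB}. Both can arise when the relative volatilities of the stocks vary from day to day.

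To see this, let
\begin{equation}
R_i=\alpha_i+W_i\,(\beta_iR_M+\gamma_iZ_i),\qquad\beta_i,\gamma_i>0, \label{sv}
\end{equation}
where the $W_i$ are lognormal with mean $1$ and variance $v>0$, the $Z_i$ are standard Gaussian, and all these variables are independent of each other and of $R_M$. The correlation matrix at given $W_i$ does not depend on the $W_i$, so it is the same on every day. The residuals $\epsilon_i=(W_i-1)\beta_iR_M+W_i\gamma_iZ_i$ are conditionally independent given $R_M$, with
\begin{equation}
\langle\epsilon_i|R_M\rangle=0,\qquad\langle\epsilon_i^2|R_M\rangle=v\beta_i^2R_M^2+(1+v)\gamma_i^2 . \label{res}
\end{equation}
Thus Eq.~(\ref{sv}) meets every requirement of Eq.~(\ref{sim}). For small enough $v$, the $\gamma_i$ can be chosen to match any prescribed positive residual variances.

Now $\epsilon_i<0$ is the event $W_i(m_i+Z_i)<m_i$, with $m_i=\beta_iR_M/\gamma_i$. Given $R_M$, the left side has mean $m_i$, and (III) locates its median. Hence, for every stock and every $n$,
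\begin{equation}
P(\epsilon_i<0|R_M)>\tfrac12\ \ \text{if }R_M>0,\qquad
P(\epsilon_i<0|R_M)<\tfrac12\ \ \text{if }R_M<0. \label{frac}
\end{equation}
The residual of a randomly chosen stock therefore has a mean minus median with the sign of $R_M$, and by Eq.~(\ref{res}) its variance grows with $|R_M|$. These are the two properties reported in Ref.~\cite{CPB}. Here they are consequences of the model and need not be put in by hand. Equation~(\ref{frac}) involves one stock at a time, so it persists if the $Z_i$ are given any fixed sector correlations.

A surrogate with continuous symmetric residuals drawn independently of $R_M$ replaces both probabilities in Eq.~(\ref{frac}) by $1/2$. The contrast is complete when all stocks share the same parameters and $\alpha_i=0$. For large $n$ the market of Eq.~(\ref{sv}) then follows the sigmoid of (III). In its surrogate, built with the exact parameter values, $A$ is the asymmetry of a sample of independent, identically distributed symmetric variables. It has mean zero and is independent of $R_M$. This is the contrast between the main panel and the inset of Fig.~4 of Ref.~\cite{LM00}, obtained in a market whose correlations never change.

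\medskip
We have shown that the symmetry alteration of the ensemble return distribution is forced by the dispersion of volatilities. In the constant-correlation market it occurs for every $n\ge3$ and every set of unequal volatilities, within the sharp limits $|m|\le m_c$ and, for Gaussian returns, $\rho\le1/2$. In large ensembles with log-symmetric volatilities it occurs for moves of all sizes. Neither the asymmetry nor its absence from single-index surrogates is therefore, by itself, evidence that correlations change in extreme days.

Our results are analytical. They do not show that real correlations are constant, and we have not measured what share of the observed asymmetry the mechanism explains. Models that multiply correlated Gaussian variables by individual volatilities are also known to miss finer features of empirical copulas \cite{CB12,CB15}. Equation~(\ref{wedge}) offers a way to measure that share, because it predicts the asymmetry from the dispersion of volatilities, which can be estimated separately.

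\begin{thebibliography}{99}
\bibitem{LM00} F. Lillo and R. N. Mantegna, Eur. Phys. J. B {\bf 15}, 603 (2000); cond-mat/0002438.
\bibitem{Variety} F. Lillo and R. N. Mantegna, Phys. Rev. E {\bf 62}, 6126 (2000).
\bibitem{CPB} P. Cizeau, M. Potters and J.-P. Bouchaud, Quant. Finance {\bf 1}, 217 (2001); cond-mat/0006034.
\bibitem{LMBP} F. Lillo, R. N. Mantegna, J.-P. Bouchaud and M. Potters, \emph{Introducing variety in risk management}, cond-mat/0107208.
\bibitem{LBM} F. Lillo, G. Bonanno and R. N. Mantegna, \emph{Variety of stock returns in normal and extreme market days: the August 1998 crisis}, cond-mat/0104362.
\bibitem{AB} R. Allez and J.-P. Bouchaud, New J. Phys. {\bf 13}, 025010 (2011); arXiv:1009.4785.
\bibitem{BC} M. F. Bryan and S. G. Cecchetti, Rev. Econ. Stat. {\bf 81}, 188 (1999).
\bibitem{EG} E. J. Elton and M. J. Gruber, J. Finance {\bf 28}, 1203 (1973).
\bibitem{Bollerslev} T. Bollerslev, Rev. Econ. Stat. {\bf 72}, 498 (1990).
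\bibitem{EK} R. Engle and B. Kelly, J. Bus. Econ. Stat. {\bf 30}, 212 (2012).
\bibitem{CB12} R. Chicheportiche and J.-P. Bouchaud, Int. J. Theor. Appl. Finance {\bf 15}, 1250019 (2012); arXiv:1009.1100.
\bibitem{Siegel} A. F. Siegel, J. Am. Stat. Assoc. {\bf 88}, 77 (1993).
\bibitem{RS} Y. Rinott and E. Samuel-Cahn, Stat. Probab. Lett. {\bf 21}, 153 (1994).
\bibitem{vZ} W. R. van Zwet, Stat. Neerl. {\bf 33}, 1 (1979).
\bibitem{Karlin} S. Karlin, \emph{Total Positivity} (Stanford University Press, Stanford, 1968).
\bibitem{CB15} R. Chicheportiche and J.-P. Bouchaud, Quant. Finance {\bf 15}, 1789 (2015); arXiv:1309.3102.
\end{thebibliography}

\end{document}
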